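\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\slt}{\mathfrak{sl}_2}

\newenvironment{proof}{\par\noindent{\bf Proof.}}{$\qed$\par\bigskip}
\newcommand{\qed}{\enspace\vrule height6pt width4pt depth2pt}

\title{A short construction of $p$-groups without a brace structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Bachiller's theorem that, for every large prime $p$, some finite $p$-group is not the multiplicative group of a left brace. The proof uses only Lazard's correspondence, Whitehead's lemma for $\slt(\C)$ and the Nullstellensatz. An argument with $3\times 3$ matrices can replace the last two, and it gives explicit examples of Bachiller's order $p^{10}$ and of the smaller order $p^9$.
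\end{abstract}

{\bf Keywords:} braces, IYB group, finite $p$-group, Lie rings, Lazard's correspondence, LSA structures

{\bf MSC:} Primary 16T25, 20D15; Secondary 17B30, 17D25.

\section{Introduction}

A finite non-degenerate involutive set-theoretic solution of the Yang-Baxter equation determines a finite permutation group \cite{ESS}. The groups obtained in this way were named IYB groups in \cite{CJR}. All of them are solvable \cite[Theorem 2.15]{ESS}, and for some years no other restriction was known.

\begin{question}\label{question}
Does every finite solvable group occur as an IYB group?
\end{question}

The question is usually studied through the left braces of Rump \cite{Rump1}, since the IYB groups are exactly the multiplicative groups of finite left braces (see \cite[Theorem 2.1]{CJR} and \cite{CJO}). Many solvable groups are IYB, among them the nilpotent groups of class two \cite{CJR} and the $p$-groups of order less than $1024$ \cite{Eisele}.

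Following a suggestion of Rump \cite{Rump2}, Bachiller \cite{Bachiller} showed that the answer is negative even for $p$-groups. His examples have order $p^{10}$, where $p$ is large or $p=23$. The proof needs an analysis of the additive group of a brace, and it rests on Burde's computer calculations with nilpotent Lie algebras of dimension ten \cite{Burde}. Cascella and Vendramin \cite{CV} have recently found counterexamples of orders $384$ and $1944$, the second with an elementary proof, but these are not $p$-groups.

The closest work to ours is due to Gong \cite{Gong}, who proves without a computer that the kernel of $SL_2(\Z/(p^9))\to SL_2(\F_p)$, of order $p^{24}$, is not IYB for $p>24$. That proof has two steps:
\begin{enumerate}[(a)]
\item A brace structure on the group gives a left-symmetric (LSA) structure on its Lie ring. This is shown by taking logarithms in a ring of triangular endomorphisms.
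\item The Lie ring, which is $\slt(\Z/(p^8))$ with its bracket multiplied by $p$, has no LSA structure. This is shown with a Casimir element, three trace identities, Newton's formulas and the Cayley-Hamilton theorem.
\end{enumerate}

We keep this outline and shorten both steps. For (a), it is enough to subtract two sections of a semidirect product. For (b), no calculation is needed. We treat the factor $p$ in the bracket as an indeterminate, and the Nullstellensatz then reduces the problem to the classical fact that $\slt(\C)$ has no LSA structure. The idea of leaving characteristic zero through the Nullstellensatz is taken from \cite{Bachiller}, where it is applied to Burde's equations.

Section 2 introduces the semidirect product, Section 3 contains step (a), and Section 4 completes the proof with step (b). That proof does not specify the order of the group. Section 5 is an independent alternative to Section 4, in which a different Lie ring gives the orders $p^9$ and $p^{10}$.

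\section{The semidirect product of a left brace}

\begin{definition}
A left brace is an abelian group $(B,+)$ with a second group operation, written as juxtaposition, such that $g(a+b)+g=ga+gb$ for all $g,a,b\in B$.
\end{definition}

Write $A$ for the additive group of $B$ and $G$ for its multiplicative group. The axiom says that each map $\lambda_g(a):=ga-g$ is additive. From $\lambda_g(0)=0$ we see that $0$ is the neutral element of $G$, so $\lambda_0=\id$. Moreover,
$$
\lambda_g\lambda_h(a)=\lambda_g(ha)-\lambda_g(h)=gha-gh=\lambda_{gh}(a).
$$
Thus $G$ acts on $A$ by automorphisms, and we can form the group
$$
H:=A\rtimes G,\qquad (a,g)(b,h)=(a+\lambda_g(b),gh).
$$
Let $q:H\to G$ be the projection. The next observation is well known from the work of Sysak on triply factorised groups; see \cite{BE}.

\begin{proposition}\label{sections}
The maps $\sigma(g):=(g,g)$ and $\tau(g):=(0,g)$ are group morphisms $G\to H$. They satisfy $q\sigma=q\tau=\id$, and they agree only at the neutral element.
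\end{proposition}
\begin{proof}
The map $\sigma$ is a morphism because $g+\lambda_g(h)=gh$. The rest is clear.
\end{proof}

\section{Lazard's correspondence and LSA structures}

Our goal is the following theorem. Either of its parts answers Question \ref{question}.

\begin{theorem}\label{countergroup}
\begin{enumerate}[(1)]
\item There is an integer $n$ such that, for every sufficiently large prime $p$, some group of order $p^n$ is not the multiplicative group of a left brace.
\item For every prime $p\geq 23$, there are such groups of orders $p^9$ and $p^{10}$.
\end{enumerate}
\end{theorem}

We reduce it to a statement about Lie rings by means of a classical result, for which we refer to \cite{Lazard} or \cite[Chapters 9 and 10]{Khukhro}.

\paragraph{Lazard's correspondence:} Let $p$ be a prime. There are mutually inverse constructions $L\mapsto\exp(L)$ and $G\mapsto\log(G)$ between the nilpotent Lie rings of $p$-power order and class less than $p$, and the finite $p$-groups of class less than $p$. They preserve the underlying set and the neutral element. A map between two such groups is a group morphism if and only if it is a morphism of their Lie rings. If $G$ is abelian, then $\log(G)$ has zero bracket.
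\bigskip

A nilpotent group or Lie ring of order $p^m$ has class at most $m$, so the correspondence applies to it whenever $m<p$.

\begin{definition}
An LSA (or pre-Lie) structure on a Lie ring $L$ is a biadditive product $\circ$ on $L$ such that, with $\ell_a(b):=a\circ b$,
\begin{equation}\label{lsa}
a\circ b-b\circ a=[a,b]\qquad\text{and}\qquad [\ell_a,\ell_b]=\ell_{[a,b]}
\end{equation}
for all $a,b\in L$. It is left nilpotent if there is an $r$ such that $\ell_{a_1}\cdots\ell_{a_r}=0$ for all $a_1,\dots,a_r\in L$.
\end{definition}

The statement of the next proposition is known. The passage from braces to Lie rings was proposed in \cite{Rump2}, and a full correspondence was established by Trappeniers \cite{Trappeniers}, extending work of Smoktunowicz \cite{Smok}. See also \cite[Lemma 3.1]{Gong}.

\begin{proposition}\label{passage}
Let $L$ be a nilpotent Lie ring of order $p^n$, where $p>2n$. If $\exp(L)$ is the multiplicative group of a left brace, then $L$ has a left nilpotent LSA structure.
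\end{proposition}
\begin{proof}
We use the notation of Section 2, with $G=\exp(L)$. Since $H$ has order $p^{2n}$, the Lie ring $\log(H)$ is defined, and $\sigma$, $\tau$ and $q$ are morphisms of Lie rings. Hence $N:=\ker q$ is an ideal of $\log(H)$ of order $p^n$. It satisfies $[N,N]=0$, because it is an abelian subgroup of $H$.

Let $\pi:=\sigma-\tau$, the difference being taken in $\log(H)$. By Proposition \ref{sections}, $\pi$ is an injective additive map from $L$ to $N$. It is therefore bijective, and we can define a biadditive product on $L$ by
$$
\pi(a\circ b):=[\tau(a),\pi(b)].
$$
In other words, $\ell_a=\pi^{-1}\ad(\tau(a))\,\pi$. So the second identity in (\ref{lsa}) follows from the Jacobi identity, and the product is left nilpotent because $\log(H)$ is nilpotent. Finally, $[N,N]=0$ gives
\begin{align*}
\pi([a,b])&=[\tau(a)+\pi(a),\tau(b)+\pi(b)]-[\tau(a),\tau(b)]\\
&=[\tau(a),\pi(b)]-[\tau(b),\pi(a)]=\pi(a\circ b-b\circ a),
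\end{align*}
which proves the first identity.
\end{proof}

The Lie rings that we need are supplied by the following result.

\begin{theorem}\label{counterlie}
\begin{enumerate}[(1)]
\item There is an integer $n$ such that, for every sufficiently large prime $p$, some nilpotent Lie ring of order $p^n$ has no LSA structure.
\item For every prime $p\geq 5$, there are nilpotent Lie rings of orders $p^9$ and $p^{10}$ with no left nilpotent LSA structure.
\end{enumerate}
\end{theorem}

\begin{proof}{ \bf(of Theorem \ref{countergroup})}
Take a Lie ring $L$ of order $p^n$ from the corresponding part of Theorem \ref{counterlie}, with $p>2n$. By Proposition \ref{passage}, the group $\exp(L)$ has the required property.
\end{proof}

The two parts of Theorem \ref{counterlie} are proved in the next two sections.

\section{A Lie ring counterexample}

For a commutative ring $K$ and an element $t\in K$, let $S(K,t)$ be the set of $2\times 2$ matrices of trace zero over $K$, with the bracket
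$$
[a,b]:=t(ab-ba).
$$
This is a Lie algebra over $K$, free of rank $3$. Our example will be $S(\Z/(p^{k+1}),p)$ for a suitable $k$. It has order $p^{3k+3}$, and it is nilpotent because every bracket contributes a factor $p$. The case $k=7$ is the Lie ring used in \cite{Gong}.

The following lemma and its proof are classical; see \cite{Helm} and the survey \cite{Survey}. It uses Whitehead's first lemma \cite[Chapter III, \S7]{Jacobson}: if $\rho$ is a finite-dimensional representation of a complex semisimple Lie algebra $\mathfrak g$ on $V$, and $f:\mathfrak g\to V$ is a linear map with $f([a,b])=\rho(a)f(b)-\rho(b)f(a)$, then there is a $u\in V$ such that $f(a)=\rho(a)u$ for all $a$.

\begin{lemma}\label{complex}
The Lie algebra $\slt(\C)$ has no $\C$-bilinear LSA structure.
\end{lemma}
\begin{proof}
Suppose it has one. By (\ref{lsa}), Whitehead's lemma applies to $\rho=\ell$ and $f=\id$. So there is a $u$ with $a=a\circ u=u\circ a-[u,a]$ for all $a$; that is, $\id=\ell_u-\ad u$. Since $u$ is a sum of brackets, both $\ell_u$ and $\ad u$ have trace zero. But $\id$ has trace $3$.
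\end{proof}

\begin{proof}{ \bf(of Theorem \ref{counterlie}(1))}
A $K$-bilinear product on $S(K,t)$ is given by its $27$ structure constants in the standard basis. Evaluating (\ref{lsa}) on basis vectors, we get polynomials
$$
f_1,\dots,f_m\in\Z[T,X_1,\dots,X_{27}],
$$
independent of $K$ and $t$, such that the structure constants $x\in K^{27}$ define an LSA structure if and only if $f_i(t,x)=0$ for all $i$.

If $t\in\C$ is non-zero, then $a\mapsto ta$ is an isomorphism $S(\C,t)\to\slt(\C)$. So, by Lemma \ref{complex}, $T$ vanishes at every common complex zero of the $f_i$. By Hilbert's Nullstellensatz, some power $T^k$ lies in the ideal that they generate in $\Q[T,X_1,\dots,X_{27}]$. Clearing denominators, we obtain
$$
d\,T^k=g_1f_1+\cdots+g_mf_m,
$$
where $d$ is a positive integer and the $g_i$ have integer coefficients.

Let $p$ be a prime that does not divide $d$, and let $K=\Z/(p^{k+1})$. Every biadditive product on $S(K,p)$ is $K$-bilinear. If one of them were an LSA structure, substituting $T=p$ and its structure constants would give $dp^k=0$ in $K$, which is false. This proves the statement with $n=3k+3$.
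\end{proof}

The proof of Theorem \ref{countergroup}(1) is now complete.

\section{Counterexamples of orders $p^9$ and $p^{10}$}

Fix a prime $p\geq5$ and an integer $\nu$ that is not a square modulo $p$. On $\Lambda=\Z e_1\oplus\Z e_2\oplus\Z e_3$ define an alternating bracket by
$$
[e_2,e_3]=c_1e_1,\qquad [e_3,e_1]=c_2e_2,\qquad [e_1,e_2]=c_3e_3,
$$
where $(c_1,c_2,c_3)=(3\nu p,\,p,\,1)$. Each term of the Jacobi identity for $e_1,e_2,e_3$ is zero, so $\Lambda$ is a Lie ring. The subgroup $I=\langle p^4e_1,p^3e_2,p^3e_3\rangle$ is an ideal, since it lies between $p^3[\Lambda,\Lambda]$ and $p^3\Lambda$. Put
$$
L:=\Lambda/p^3\Lambda,\qquad L':=\Lambda/I.
$$
These Lie rings have orders $p^9$ and $p^{10}$, and they are nilpotent because $[\Lambda,[\Lambda,\Lambda]]\subseteq p\Lambda$. The quotient $V:=L/pL$ is the Heisenberg algebra over $\F_p$: the image $z$ of $e_3$ spans both its center and $[V,V]$.

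\begin{lemma}\label{heis}
Every left nilpotent LSA structure on $V$ satisfies $\ell_z=0$.
\end{lemma}
\begin{proof}
Since $z$ is central, $z\circ w=w\circ z$ for all $w$. The descending chain of subspaces $V_1=V$, $V_{i+1}=V\circ V_i$ reaches $0$, so $V_2\neq V$. Also $z\in V_2$, by (\ref{lsa}). Take $b\neq0$ in the last non-zero term of the chain. Then $b\in V_2$ and $V\circ b=0$, so $\ell_b=\ad b$. If $b$ is a multiple of $z$, we are done.

Otherwise $V_2=\langle z,b\rangle$, and hence $b\circ V_2=[b,V_2]=0$. Choose $a$ with $[a,b]=z$. For every $w$,
$$
z\circ w=a\circ(b\circ w)-b\circ(a\circ w)=a\circ[b,w],
$$
which is a multiple of $a\circ z$. For $w=a$ this reads $z\circ a=-a\circ z$. Thus $a\circ z=0$, and so $\ell_z=0$.
\end{proof}

The Casimir computation in the next proof also appears in \cite[Lemma 2.1]{Gong}. Lemma \ref{heis} and the choice of $\nu$ are what allow us to work modulo $p^3$ and to do without a cubic trace identity.
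\bigskip

\begin{proof}{ \bf(of Theorem \ref{counterlie}(2))}
By biadditivity, a left nilpotent LSA structure on $L'$ induces one on $L'/p^3L'=L$, and one on $L$ induces one on $V$. So suppose that $L$ has such a structure, and let $E_i\in M_3(\Z/(p^3))$ be the matrix of $\ell_{e_i}$. By Lemma \ref{heis}, $E_3=pD$ for some matrix $D$. We claim that
\begin{equation}\label{traces}
\tr D\equiv\tr D^2\equiv0\pmod p.
\end{equation}

For $\tr D$, this follows from $pD=[E_1,E_2]$. For $\tr D^2$, put $u=\sum_i c_i\,e_i\circ e_i$. By (\ref{lsa}),
$$
w\circ(e_i\circ e_i)=E_i^2w+e_i\circ[w,e_i]+[w,e_i]\circ e_i .
$$
Multiply by $c_i$ and sum over $i$. For $w=e_1$, the last two terms contribute $(c_2c_3-c_3c_2)(e_2\circ e_3+e_3\circ e_2)=0$, and the same holds cyclically for $e_2$ and $e_3$. Since $w\circ u=u\circ w-[u,w]$, we get
$$
\ell_u-\ad u=c_1E_1^2+c_2E_2^2+c_3E_3^2 .
$$
As $p$ divides $c_1$, $c_2$ and $E_3$, we have $u\in pL\subseteq[L,L]$, so the left side has trace zero. The three terms on the right have equal traces, because $\tr(c_1E_1^2)=\tr(E_1[E_2,E_3])$ is unchanged by a cyclic permutation of the indices. Therefore $0=3\tr E_3^2=3p^2\tr D^2$, which proves (\ref{traces}).

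From now on we reduce all matrices modulo $p$. Dividing the relations $[E_3,E_1]=pE_2$ and $[E_3,E_2]=-3\nu pE_1$ by $p$ gives
$$
[D,E_1]=E_2,\qquad [D,E_2]=-3\nu E_1
$$
over $\F_p$. Here $E_1\neq0$, since otherwise $E_2=0$ and $z=E_1e_2-E_2e_1=0$. So $-3\nu$ is a non-zero eigenvalue of $(\ad D)^2$. The eigenvalues of $\ad D$ are the differences of the eigenvalues $\alpha,\beta,\gamma\in\overline{\F}_p$ of $D$, so we may assume that $(\alpha-\beta)^2=-3\nu$.

By (\ref{traces}), $\alpha+\beta=-\gamma$ and $\alpha^2+\beta^2=-\gamma^2$. Hence $\alpha\beta=\gamma^2$ and $(\alpha-\beta)^2=-3\gamma^2$. It follows that $\gamma^2=\nu$ and $\det D=\nu\gamma$. Thus $\gamma\in\F_p$ and $\nu$ is a square modulo $p$, a contradiction.
\end{proof}

\begin{remark}{\rm
Theorem \ref{countergroup}(2) holds for all primes $p\geq11$, because Proposition \ref{passage} needs only $p>n$. To see this, it suffices to check that $H$ has class at most $n$. The normal subgroup $N$ has order $p^n$, so it lies in the term $Z_n(H)$ of the upper central series. By the standard inclusions $[\gamma_i(H),Z_j(H)]\subseteq Z_{j-i}(H)$, a commutator of weight $n+1$ depends only on its entries modulo $Z_n(H)$. Since $H=N\tau(G)$, we get $\gamma_{n+1}(H)=\tau(\gamma_{n+1}(G))=1$.}
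\end{remark}

\begin{remark}{\rm
Our groups are different from those of \cite{Bachiller}. The groups there have exponent $p$, and a brace structure is excluded by showing that they do not embed in $GL_{11}(\F_p)$. We neither use nor reprove that intermediate statement. The groups $\exp(L)$ and $\exp(L')$ have exponents $p^3$ and $p^4$, and allowing a larger exponent is what makes a Lie ring of rank three sufficient.}
\end{remark}

It would be interesting to have an equally short argument for a group of exponent $p$, and to know whether $9$ is the least possible value of $n$ in Theorem \ref{countergroup}(1).

\end{document}
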